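# Optimally Rewriting Conjunctive Queries under Functional Dependencies: Term Rewriting, Structural Decomposition, and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conjunctive query of large width may have a reformulation of small width that is correct on all databases satisfying given functional dependencies. Whether the existence of such a reformulation is decidable was left open by Barceló, Figueira, Gottlob and Pieris, even for keys and acyclic reformulations. We settle this question for treewidth and generalized hypertree width, at every fixed width bound. The problem is undecidable for generalized hypertree width $k\ge1$ and for treewidth $k\ge 2$, already for primary keys on relations of arity at most three. Nevertheless, one can compute a reformulation whose generalized hypertree width exceeds the optimum by at most one. For unary dependencies, acyclicity remains undecidable and every other case is NP-complete; the previous bound for treewidth was doubly exponential time. The algorithms adapt the gauged rewriting systems of Chen and Mengel.

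## 1. Introduction

Evaluating a conjunctive query is NP-complete in general. It takes polynomial time for acyclic queries, and more generally for queries of bounded treewidth or bounded generalized hypertree width [Yan81, GLS02, CD05]. An optimizer should therefore look for an equivalent query of least width. If equivalence is required on all databases, the answer is classical: the core of the query has least width [CM77, DKV02].

Databases usually satisfy integrity constraints, and keys and functional dependencies are among the most common. Requiring equivalence only on databases that satisfy a set $\Sigma$ of such dependencies permits more reformulations. We call the least width among them the *semantic width* of the query under $\Sigma$. Equivalence under $\Sigma$ is decided by the chase [MMS79]. However, the chase can increase width [BGP16], so the width of the chased core need not be the semantic width. The decidability of semantic width under functional dependencies, or just under keys, was left open in [BGP16, Fig16, BFGP20].

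This article proves the following.

- It is undecidable whether a query has an acyclic reformulation under given primary keys. The same holds for each fixed bound $k\geq 1$ on generalized hypertree width and each fixed bound $k\ge2$ on treewidth.
- Under arbitrary functional dependencies, generalized hypertree width can be minimized up to an additive error of one. By the first result, this error cannot be avoided. Treewidth can be minimized up to an additive error equal to the size of the largest left-hand side.
- Under unary dependencies, the problem is NP-complete for both measures and every fixed bound, with one exception: acyclicity is still undecidable.

Our starting point is an idea of Chen and Mengel [CM26]. They equip a rewriting system with a *gauge*, a quantity to be minimized. If the system is convergent and no rule increases the gauge, then a normal form has least gauge in its whole equivalence class. A search through infinitely many formulas thereby becomes a decomposition problem for one formula.

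In our setting the rewriting system is classical, and the task is to find the gauge, since width itself is not monotone. We relax tree decompositions by letting a variable cross a tree edge at no cost when it is determined by the variables that are paid for at *both* ends of the edge. The resulting gauge is monotone and is close to semantic width. Closing the remaining gap turns out to be as hard as deciding whether a simplicial complex is simply connected.

Two remarks on scope are in order. We treat Boolean queries without constants. The schema and the dependencies are part of the input.

**Related work.** Without constraints, semantic width at most $k$ is NP-complete for both measures and every fixed $k\ge1$ [DKV02, BFGP20]. Barceló, Gottlob and Pieris [BGP16] showed that semantic acyclicity is NP-complete under keys on unary and binary relations. Figueira [Fig16] decided semantic treewidth under unary dependencies, over signatures of bounded arity, in doubly exponential time. The article [BFGP20] proves decidability for generalized hypertree width under keys on unary and binary relations. It also proves that semantic acyclicity is undecidable under the much larger class of equality-generating dependencies. We lower Figueira's bound to NP, and we show that his decidability theorem does not extend from treewidth to acyclicity of hypergraphs.

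Covering bags by closures under functional dependencies is an idea of Adler [Adl08]. Our gauge instead places a condition on the edges of the tree, which is what gives exact and additive bounds. The rules of [CM26] preserve equivalence on all structures, and have since been studied for self-join-free quantified conjunctive queries [CMT26].

Our plans (Section 7) are the familiar unravellings associated with existential pebble games [KV00, DKV02, CD05]. The undecidability proof is guided by the analogy between chase steps and the foldings of Stallings [Sta83].

## 2. Preliminaries

### 2.1. Queries and dependencies

A *structure* is a set of relational atoms $R(a_1,\dots,a_r)$ with $r\geq1$. A *database* is a finite structure. A *query* is a Boolean conjunctive query without constants or equality. We identify it with its nonempty finite set of atoms, so it is also a database. We write $\mathrm{var}(\cdot)$ for the set of variables of an atom or query. A database $B$ satisfies $q$ exactly when there is a homomorphism from $q$ to $B$. A query is *self-join-free* if no relation symbol occurs in it twice.

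A *functional dependency* has the form $R:I\to j$, where $I$ is a nonempty set of positions of $R$ and $j$ is a position. A structure satisfies it if any two $R$-atoms that agree on $I$ also agree at $j$. It is *unary* if $|I|=1$. Declaring $I$ a *key* of $R$ means imposing $R:I\to j$ for all $j\notin I$. A set of *primary keys* declares at most one key for each relation.

Throughout, $\Sigma$ is a finite set of functional dependencies. A *$\Sigma$-database* is a database that satisfies $\Sigma$. We write $q\equiv_\Sigma q'$ if $q$ and $q'$ are satisfied by the same $\Sigma$-databases.

A *step* of a structure $A$ consists of an atom $R(a_1,\dots,a_r)$ of $A$ and a dependency $R:I\to j$ in $\Sigma$. Its *inputs* are the $a_i$ with $i\in I$, and its *output* is $a_j$. A set of elements is *closed* if it contains the output of each step whose inputs it contains. The least closed superset of $X$ is denoted by $\mathrm{cl}_A(X)$.

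A homomorphism $h$ from $A$ to $B$ maps steps to steps. Hence preimages of closed sets are closed, and
$$h(\mathrm{cl}_A(X))\subseteq \mathrm{cl}_B(h(X)).\tag{1}$$

### 2.2. Tree decompositions

A *tree decomposition* of $q$ is a finite tree $T$ with bags $\chi_t\subseteq\mathrm{var}(q)$ satisfying two conditions. The variables of each atom lie together in some bag, and the nodes whose bags contain a given variable form a connected subtree.

For $X\subseteq\mathrm{var}(q)$, let $\mu_{\mathsf{tw}}(X)=|X|-1$. Let $\mu_{\mathsf{ghw}}(X)$ be the least number of atoms of $q$ whose variables cover $X$. Neither quantity increases when $X$ is mapped into another query by a homomorphism.

For $\mathsf w\in\{\mathsf{tw},\mathsf{ghw}\}$, let $\mathsf w(q)$ be the minimum of $\max_t\mu_{\mathsf w}(\chi_t)$ over all tree decompositions of $q$. These are the *treewidth* and the *generalized hypertree width*. A query is *acyclic* if $\mathsf{ghw}(q)=1$. The *semantic width* is
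$$\mathsf w_\Sigma(q)=\min\{\mathsf w(q') : q'\equiv_\Sigma q\}.$$

### 2.3. Term rewriting

A *system* is a set with a binary relation $\to$. We write $\to^*$ for its reflexive-transitive closure and $\leftrightarrow^*$ for the equivalence relation it generates.

The system is *terminating* if it has no infinite chain $d_0\to d_1\to\cdots$. It is *confluent* if any two elements reachable from a common element can reach a common element. It is *convergent* if it has both properties. In that case each $d$ reaches exactly one irreducible element, its *normal form* $d{\downarrow}$.

Following [CM26], a *gauge* is a real-valued function $\gamma$ on the system. It is *monotone* if $d\to e$ implies $\gamma(d)\ge\gamma(e)$.

**Proposition 2.1** ([CM26])**.** *In a convergent system with a monotone gauge $\gamma$, if $d\leftrightarrow^* e$, then $\gamma(d{\downarrow})\le\gamma(e)$.*

## 3. Rewriting rules and the gauge

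Let $Y_\Sigma$ be the system whose elements are queries, taken up to renaming of variables, with the following two rules.

- *Identification.* Suppose that $R:I\to j$ is in $\Sigma$, and that two $R$-atoms agree on $I$ but have distinct variables $z,z'$ at position $j$. Identify $z$ with $z'$ throughout the query.
- *Retraction.* Suppose that $q'\subsetneq q$ and that some homomorphism from $q$ to $q'$ fixes every variable of $q'$. Replace $q$ by $q'$.

**Example 3.1** (after [BGP16])**.** Let the first position of $E$ be a key, and let
$$q_0=\{E(x,y),\ S_1(x,y,u),\ S_2(x,u,v),\ S_3(x,v,y'),\ E(x,y')\}.$$
This query is acyclic and has treewidth $2$. Identifying $y'$ with $y$ gives a normal form $q_1$ that is not acyclic and has treewidth $3$. Thus neither width is a monotone gauge.

**Definition 3.2.** A *closure decomposition* of $q$ is a tree decomposition $(T,\chi)$ together with sets $\lambda_t\subseteq\mathrm{var}(q)$ such that:

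- **(C1)** for each atom $\alpha$, some node $t$ has $\mathrm{var}(\alpha)\subseteq\chi_t\cap\lambda_t$;
- **(C2)** for each edge $st$ of $T$, we have $\chi_s\cap\chi_t\subseteq\mathrm{cl}_q(\lambda_s\cap\lambda_t)$.

Its *$\mathsf w$-cost* is $\max_t\mu_{\mathsf w}(\lambda_t)$. The gauge $\gamma_{\mathsf w}(q)$ is the least $\mathsf w$-cost of a closure decomposition of $q$.

The sets $\lambda_t$ are subject to no connectivity condition. Taking $\lambda=\chi$ shows that
$$\gamma_{\mathsf w}(q)\le\mathsf w(q).\tag{2}$$

**Example 3.3.** For $q_1$ above, take a path of three nodes with $\lambda$-sets $\{x,y,u\}$, $\{x,u,v\}$ and $\{x,v,y\}$. Let the bags be the same sets, except that the middle bag also contains $y$. Condition (C2) holds because $x$ determines $y$. The costs are the widths of $q_0$.

## 4. Main theorem and roadmap

**Theorem 4.1 (Main theorem).**

*(a) For fixed $\mathsf w$ and $k$, the problem of deciding, given $q$ and $\Sigma$, whether $\mathsf w_\Sigma(q)\le k$ has the following complexity.*

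| Width bound | Unary dependencies | Arbitrary functional dependencies |
|---|---|---|
| $\mathsf{tw}$, $k=1$ | NP-complete | NP-complete |
| $\mathsf{tw}$, $k\ge2$ | NP-complete | undecidable |
| $\mathsf{ghw}$, $k=1$ | undecidable | undecidable |
| $\mathsf{ghw}$, $k\ge2$ | NP-complete | undecidable |

*The undecidability results hold already for self-join-free queries, relations of arity at most three, and primary keys.*

*(b) Given $q$ and $\Sigma$, one can compute queries $q',q''\equiv_\Sigma q$ with*
$$\mathsf{ghw}(q')\le\mathsf{ghw}_\Sigma(q)+1,\qquad \mathsf{tw}(q'')\le\mathsf{tw}_\Sigma(q)+\ell,$$
*where $\ell\geq1$ bounds the sizes of the left-hand sides in $\Sigma$.*

We derive this from five results, which are proved in Sections 5–8. The first two allow us to apply Proposition 2.1.

**Proposition 4.2.** *The system $Y_\Sigma$ is convergent, and its relation $\leftrightarrow^*$ equals $\equiv_\Sigma$.*

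**Theorem 4.3.** *The gauges $\gamma_{\mathsf{tw}}$ and $\gamma_{\mathsf{ghw}}$ are monotone on $Y_\Sigma$.*

The next two show that the gauge can be computed and then converted into actual width.

**Lemma 4.4.** *If $\gamma_{\mathsf w}(q)\le k$, then $q$ has a closure decomposition of $\mathsf w$-cost at most $k$ with $|q|^{O(k+1)}$ nodes, where $|q|$ is the length of $q$.*

**Theorem 4.5.** *From a closure decomposition of $q$ of $\mathsf w$-cost at most $k$, one can compute a query $q'\equiv_\Sigma q$ such that $\mathsf w(q')\le k+1$ if $\mathsf w=\mathsf{ghw}$, and $\mathsf w(q')\le k+\ell$ if $\mathsf w=\mathsf{tw}$. If all dependencies are unary, one can achieve $\mathsf w(q')\le\max(k,2)$ for either measure.*

The last result connects semantic width with topology.

**Theorem 4.6.** *Fix $m\ge2$. From a finite connected simplicial complex $K$ of dimension at most two, one can compute a self-join-free query $q$ of arity at most three and a set $\Sigma$ of primary keys such that the following are equivalent:*

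1. *$K$ is simply connected;*
2. *$\mathsf{tw}_\Sigma(q)\le m$;*
3. *(when $m$ is even) $\mathsf{ghw}_\Sigma(q)\le m/2$.*

*For $m=2$, one can also compute a set $\Sigma^1$ of unary primary keys such that these conditions are equivalent to $\mathsf{ghw}_{\Sigma^1}(q)=1$.*

*Proof of Theorem 4.1.* Let $p\equiv_\Sigma q$. Propositions 2.1 and 4.2, Theorem 4.3 and inequality (2) give $\gamma_{\mathsf w}(q{\downarrow})\le\gamma_{\mathsf w}(p)\le\mathsf w(p)$. Therefore
$$\gamma_{\mathsf w}(q{\downarrow})\le\mathsf w_\Sigma(q).\tag{3}$$

For (b), compute $q{\downarrow}$ and find an optimal closure decomposition of it by exhaustive search, using Lemma 4.4. Then apply Theorem 4.5. The bounds follow from (3).

For (a), NP-hardness holds already when $\Sigma=\emptyset$ [DKV02, BFGP20]. Suppose that $\Sigma$ is unary and $k\ge2$. By (3) and Theorem 4.5, we have $\mathsf w_\Sigma(q)\le k$ exactly when some $p$ with $q\to^*p$ has a closure decomposition of cost at most $k$. Each rule decreases the total number of variables and atoms. So the rewriting sequence, its retractions and the decomposition form a certificate that can be checked in polynomial time.

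Next consider treewidth $1$, with arbitrary $\Sigma$. A query has treewidth at most $1$ exactly when the graph joining variables that share an atom is a forest. Retraction passes to a subgraph. Identification merges two vertices at distance at most two, since left-hand sides are nonempty. Both operations preserve being a forest. By Proposition 4.2, it follows that $\mathsf{tw}_\Sigma(q)\le1$ exactly when $q$ rewrites to a query of treewidth at most $1$. This condition is in NP.

Finally, it is undecidable whether a finite presentation defines the trivial group [Adi57, Rab58]. Triangulating the presentation complex shows that simple connectivity is undecidable for finite connected complexes of dimension at most two. Theorem 4.6, with $m=k$ or $m=2k$, gives the remaining entries. ∎

## 5. Termination and confluence

The following argument combines standard facts about the chase and cores [CM77, MMS79].

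*Proof of Proposition 4.2.* Each rule decreases the total number of variables and atoms, so $Y_\Sigma$ is terminating.

Retraction preserves equivalence on all databases. When identification applies to $z$ and $z'$, every homomorphism into a $\Sigma$-database gives these variables the same value. Hence both rules preserve $\equiv_\Sigma$.

An irreducible query $p$ is itself a $\Sigma$-database. Every endomorphism of $p$ has an idempotent power, which is a retraction onto its image. By irreducibility this image is $p$, so the endomorphism is an automorphism. If $p$ and $p'$ are irreducible and $p\equiv_\Sigma p'$, then each maps homomorphically to the other, and consequently they are isomorphic.

Each $\equiv_\Sigma$-class thus contains exactly one irreducible element, and every member of the class rewrites to it. Both assertions follow. ∎

## 6. Monotonicity

*Proof of Theorem 4.3.* Let $q\to q'$, and let $h$ be the quotient map or the retraction from $q$ to $q'$. Let $(T,\chi,\lambda)$ be a closure decomposition of $q$. Set $\lambda'_t=h(\lambda_t)$, which does not increase the cost. By (1), every edge $st$ satisfies
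$$h(\mathrm{cl}_q(\lambda_s\cap\lambda_t))\subseteq\mathrm{cl}_{q'}(\lambda'_s\cap\lambda'_t).\tag{4}$$
It remains to choose the bags $\chi'_t$.

*Retraction.* Put $\chi'_t=\chi_t\cap\mathrm{var}(q')$. These bags form a tree decomposition of $q'$. Since $h$ fixes the variables of $q'$, condition (C1) is inherited and (C2) follows from (4).

*Identification.* Let $\alpha,\alpha'$ be the two atoms involved. Let $J$ be their common set of inputs, and let $z,z'$ be their respective outputs. Choose nodes $a,a'$ whose bags contain $\mathrm{var}(\alpha)$ and $\mathrm{var}(\alpha')$, and let $P$ be the path between them. Put
$$\chi'_t=\begin{cases}h(\chi_t)\cup\{h(z)\}&\text{if } t\in P,\\ h(\chi_t)&\text{otherwise.}\end{cases}$$
The path $P$ joins the subtrees of $z$ and $z'$, so this is a tree decomposition. Condition (C1) is inherited.

For (C2), let $st$ be an edge and let $y\in\chi'_s\cap\chi'_t$. By (4), it suffices to find a preimage of $y$ in $\mathrm{cl}_q(\lambda_s\cap\lambda_t)$.

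- If $y\ne h(z)$, then its unique preimage lies in $\chi_s\cap\chi_t$, and hence in the closure.
- If $y=h(z)$ and $st$ is an edge of $P$, then $J\subseteq\chi_s\cap\chi_t$ by connectivity. The closure contains $J$, and therefore contains $z$.
- If $y=h(z)$ and $st$ is not an edge of $P$, we may assume that $P$ lies on the side of $s$. Then $\chi_t$ contains $z$ or $z'$. That variable also occurs in a bag on $P$, so it lies in $\chi_s\cap\chi_t$, and hence in the closure. ∎

## 7. Between closure decompositions and queries

We first bound the size of closure decompositions.

*Proof of Lemma 4.4.* Let $q$ have $n$ atoms. If $\mathsf w=\mathsf{tw}$, let $\Lambda$ consist of the sets of at most $k+1$ variables. If $\mathsf w=\mathsf{ghw}$, let it consist of the unions of the variable sets of at most $k$ atoms. Enlarging a set $\lambda_t$ preserves (C1) and (C2), so we may assume that every $\lambda_t$ belongs to $\Lambda$.

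For each atom, mark one node as in (C1). Restrict $T$ to the smallest subtree containing the marked nodes. Keep each variable only in the bags of the smallest subtree containing the marked nodes of its atoms. The result is still a closure decomposition.

Fewer than $2n$ nodes are marked or have degree at least three. The other nodes form fewer than $2n$ paths, along each of which $\chi_t$ is constant. If two nodes of such a path have the same $\lambda$-set, identify them and delete the nodes between them. After doing so exhaustively, at most $2n(|\Lambda|+1)$ nodes remain. ∎

### 7.1. Plans

A *plan* for $q$ is a finite tree with sets $\lambda_t\subseteq\mathrm{var}(q)$ such that the variables of each atom lie together in one of these sets. Let $q[\lambda_t]$ denote the set of atoms all of whose variables lie in $\lambda_t$.

A *run* of the plan in a database $B$ assigns to each node $t$ a map $f_t$ from $\lambda_t$ to the elements of $B$. Each $f_t$ must send $q[\lambda_t]$ into $B$. For each edge $st$, the maps $f_s$ and $f_t$ must agree on $\lambda_s\cap\lambda_t$. The plan is *complete* if every $\Sigma$-database in which it has a run satisfies $q$.

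**Lemma 7.1.** *From a complete plan with $\mu_{\mathsf w}(\lambda_t)\le k$ for all $t$, one can compute $q'\equiv_\Sigma q$ with $\mathsf w(q')\le k$.*

*Proof.* If $\mathsf w=\mathsf{ghw}$, first choose for each $t$ at most $k$ atoms covering $\lambda_t$. For each chosen atom $\alpha$, attach to $t$ a leaf with set $\mathrm{var}(\alpha)$. The plan remains complete.

Take a separate copy of $\lambda_t$ and $q[\lambda_t]$ for every node. Along each edge $st$, identify the two copies of each variable in $\lambda_s\cap\lambda_t$. Let $q'$ be the resulting set of atoms. After discarding variables that occur in no atom, the copies of the sets $\lambda_t$ form a tree decomposition witnessing $\mathsf w(q')\le k$.

Sending copies to their originals is a homomorphism from $q'$ to $q$, so $q$ implies $q'$. Conversely, a homomorphism from $q'$ to a $\Sigma$-database yields a run, with arbitrary values for the discarded variables. That database then satisfies $q$. ∎

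### 7.2. Completing a closure decomposition

By (C1), the $\lambda$-sets of a closure decomposition form a plan. A run of this plan may give different values to occurrences of a variable at different nodes. We attach subtrees that force the relevant values to agree.

*Proof of Theorem 4.5.* Let $(T,\chi,\lambda)$ be the given decomposition. Contract every edge $st$ with $\lambda_s=\lambda_t$, taking the union of the two bags. By connectivity, the intersections of bags along the other edges do not change. For $\mathsf w=\mathsf{tw}$, we now have $|\lambda_s\cap\lambda_t|\le k$ on every edge.

For each set $X=\lambda_s\cap\lambda_t$, fix an ordering of $\mathrm{cl}_q(X)\setminus X$ and, for each $z$ in this set, a step with output $z$ whose inputs belong to $X$ or precede $z$. Denote the atom of this step by $\alpha_z$ and its set of inputs by $J_z$.

Let $f$ map $X$ into a $\Sigma$-database. The chosen steps define a partial extension $f^X$ of $f$ to $\mathrm{cl}_q(X)$. To obtain $f^X(z)$, look up an atom with the relation symbol of $\alpha_z$ that carries the values of the inputs at the input positions, and read its output position. The dependency guarantees that there is at most one answer.

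**Arbitrary dependencies.** For $z\in\mathrm{cl}_q(X)$, define a rooted tree of sets $G(X,z)$ as follows.

- If $z\in X$, it is a single node with set $X$.
- Otherwise, its root has set $X\cup J_z\cup\{z\}$. Below the root are a leaf with set $\mathrm{var}(\alpha_z)$ and a copy of $G(X,y)$ for each $y\in J_z$.

Consider a run on $G(X,z)$ in a $\Sigma$-database, and let $f$ be the restriction of its root map to $X$. Induction along the ordering shows that $f^X(z)$ is defined and equals the value of $z$ at the root.

For every $t\in T$ and $z\in\chi_t$, attach to $t$ a new node $(t,z)$ with set $\lambda_t\cup\{z\}$. For each neighbour $s$ of $t$ in $T$ with $z\in\chi_s$, attach a copy of $G(\lambda_s\cap\lambda_t,z)$ to $(t,z)$. This is possible by (C2).

Take a run of the resulting plan in a $\Sigma$-database, and let $b(t,z)$ be the value of $z$ at $(t,z)$. Suppose that $st$ is an edge of $T$ and $z\in\chi_s\cap\chi_t$. The maps $f_s$ and $f_t$ have the same restriction $f$ to $X=\lambda_s\cap\lambda_t$, so
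$$b(s,z)=f^X(z)=b(t,z).$$
By connectivity, $g(z)=b(t,z)$ does not depend on $t$. Moreover, $g$ agrees with $f_t$ on $\chi_t\cap\lambda_t$. By (C1), $g$ is a homomorphism defined on all of $q$, so the plan is complete.

Every new set is contained in the union of some $\lambda_t$ with the variables of one atom. This gives the bound $k+1$ for $\mathsf{ghw}$. For $\mathsf{tw}$, the sets $\lambda_t\cup\{z\}$ and $X\cup J_z\cup\{z\}$ have size at most $k+\ell+1$, and each atom has at most $k+1$ variables by (C1). Lemma 7.1 gives the required query.

**Unary dependencies.** Each step now has one input. Following the chosen steps backwards from $z\in\mathrm{cl}_q(X)$ gives a chain of steps $\pi(X,z)$ from a variable of $X$ to $z$. The value $f^X(z)$ is computed along this chain.

For $z\in\chi_t$, let $\Pi(t,z)$ contain the chains $\pi(\lambda_s\cap\lambda_t,z)$ for all neighbours $s$ with $z\in\chi_s$. If $z\in\lambda_t$, also include the chain of length zero at $z$. The set $\Pi(t,z)$ is nonempty: if no neighbouring bag contains $z$, then $z\in\lambda_t$ by (C1).

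For each pair of chains in $\Pi(t,z)$, possibly equal, follow the first forwards and the second backwards. This gives a sequence of variables $r_0,\dots,r_n$ that passes through $z$ and has $r_0,r_n\in\lambda_t$. Attach to $t$ a path with the successive sets
$$\{r_0,r_1,r_n\},\ \{r_1,r_2,r_n\},\ \dots,\ \{r_{n-1},r_n\}.$$
The path is empty if $n=0$. To the node for $r_i,r_{i+1}$, attach a leaf containing the variables of the atom of the step between them.

A run keeps the value of $r_n$ fixed along this path. It therefore supplies values $b_0,\dots,b_n$ with $b_0=f_t(r_0)$ and $b_n=f_t(r_n)$, where consecutive values are related by the corresponding steps. Hence both chains, started from $f_t$, produce a value for $z$, and these values are equal.

Let $b(t,z)$ be the common value produced by the chains in $\Pi(t,z)$. Completeness follows as before. The sets on the new paths have measure at most $2$ for both widths, and the leaves have measure at most $k$. Lemma 7.1 finishes the proof. ∎

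## 8. Between queries and simplicial complexes

This section proves Theorem 4.6. Fix $m\ge2$.

### 8.1. Complexes

Faces are nonempty sets of vertices. Two faces are *comparable* if one contains the other. A *walk* is a sequence of faces in which consecutive faces are distinct and comparable. We use the following standard facts about a connected complex $K$; see [Spa66, Chapters 2 and 3].

- **(T1)** If $K$ is simply connected, any two walks with the same ends are related by the following moves on consecutive faces, and their inverses: replace $\sigma,\tau,\sigma$ by $\sigma$; replace $\tau,\rho,\sigma$ by $\tau,\sigma$ when $\tau\supsetneq\rho\supsetneq\sigma$. This is the edge-path description of homotopy in the barycentric subdivision.
- **(T2)** Let $\tilde K$ be the universal cover, and let $\sigma\subseteq\tau$ be faces of $K$. Each lift of $\tau$ contains exactly one lift of $\sigma$. Each lift of $\sigma$ lies in exactly one lift of $\tau$.
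- **(T3)** A *section* over a subcomplex $L$ is an inclusion-preserving choice of lifts for the faces of $L$. One exists if each component of $L$ lies in a contractible subset of $K$. Two sections over a nonempty connected $L$ differ by a deck transformation of $\tilde K$. A section over all of $K$ exists only if $K$ is simply connected.

For a set $S$ of faces, let $L_0(S)$ be the subcomplex it generates. Let $L_{r+1}(S)$ be the subcomplex generated by all faces that contain a face of $L_r(S)$. Put $N(S)=L_m(S)$. Every component of $N(S)$ contains a face of $S$.

Call $K$ *fine* if there is a section over $N(S)$ whenever $|S|\le2m$.

**Lemma 8.1.** *Let $K$ be connected and of dimension at most two. If $2m(2m+1)(2/3)^j<1/3$, then the $j$-th barycentric subdivision of $K$ is fine.*

*Proof.* Measure distances by the maximum norm on the barycentric coordinates of the original complex. Each face of the subdivision has diameter at most $(2/3)^j$.

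For a single face $\sigma$ of the subdivision, the complex $N(\{\sigma\})$ is connected and has diameter at most $(2m+1)(2/3)^j$. If $|S|\le2m$, each component of $N(S)$ therefore has diameter less than $1/3$.

Every point has a barycentric coordinate of value at least $1/3$. So each component lies in the open star of an original vertex, which is contractible. Now apply (T3). ∎

Subdivision preserves the underlying space, so from now on we assume that $K$ is fine.

### 8.2. The query

The query $q$ has a variable $\sigma^i$ for each face $\sigma$ and each *index* $i\in\{0,\dots,m-1\}$. Its atoms are listed below. Each atom has its own relation symbol, and the last column defines $\Sigma$.

| Kind | Arguments | Present for | Key |
|---|---|---|---|
| down | $(\tau^i,\sigma^i)$ | $\sigma\subsetneq\tau$, all $i$ | first position |
| up | $(\sigma^i,\sigma^{i+1},\tau^i)$ | $\sigma\subsetneq\tau$, $i<m-1$ | first two positions |
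| up | $(\sigma^{m-1},\tau^0,\tau^{m-1})$ | $\sigma\subsetneq\tau$ | first two positions |
| link | $(\sigma^i,\sigma^{i+1})$ | all $\sigma$, $i<m-1$ | none |
| triangle | $(\sigma^i,\rho^i,\tau^i)$ | $\sigma\subsetneq\rho\subsetneq\tau$, all $i$ | none |

Let $\Sigma^1$ be obtained by shrinking the key of every up relation to its first position. Then $\Sigma^1$ implies $\Sigma$. Steps and closures below always refer to $\Sigma$.

Write $\bar\sigma=\{\sigma^0,\dots,\sigma^{m-1}\}$. We record two properties.

- **(Q1)** Each atom involves at most two indices, and its faces are pairwise comparable.
- **(Q2)** For every face $\sigma$, the closure of $\bar\sigma$ is $\mathrm{var}(q)$.

Property (Q2) holds because $K$ is connected and, for $\sigma\subsetneq\tau$, each of $\bar\sigma$ and $\bar\tau$ lies in the closure of the other.

### 8.3. Simply connected complexes

**Lemma 8.2.** *If $K$ is simply connected, then $\mathsf{tw}_\Sigma(q)\le m$. If moreover $m$ is even, then $\mathsf{ghw}_\Sigma(q)\le m/2$.*

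*Proof.* Fix a base face. For each face $\sigma$, fix a walk $\omega_\sigma$ from the base to $\sigma$. By (T1), there is a number $n$ such that, for all distinct comparable $\sigma,\tau$, the walk $\omega_\sigma\tau$ can be transformed into $\omega_\tau$ through walks of length at most $n$.

For $\sigma\subsetneq\tau$, the *bridge* between $\sigma$ and $\tau$ is the path of sets
$$\bar\sigma,\ M_0,\ \dots,\ M_{m-1},\ \bar\tau,\qquad\text{where } M_i=\{\tau^0,\dots,\tau^i,\sigma^i,\dots,\sigma^{m-1}\}.$$
Each variable of the bridge occupies an interval that contains one of its ends. The set $M_i$ contains the down atom $(\tau^i,\sigma^i)$ and the up atom for $\sigma\subsetneq\tau$ with output $\tau^i$.

Our plan has a node for each walk $\omega$ of length at most $n$ from the base. If $\omega$ ends in $\tau$, this node has set $\bar\tau$. Join each walk to its one-step extensions by the appropriate bridges. At each walk ending in $\tau$, also attach a leaf $\{\sigma^i,\rho^i,\tau^i\}$ for each chain $\sigma\subsetneq\rho\subsetneq\tau$ and each $i$.

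**Width.** All sets have at most $m+1$ elements. Suppose that $m$ is even. Each $\bar\sigma$ is covered by $m/2$ link atoms, and each added leaf by a triangle atom.

In $M_i$, the up atom with output $\tau^i$ covers the variables of indices $i$ and $i+1$, taken modulo $m$. Pair the remaining indices consecutively around the cycle. Each pair is covered by a link atom or, for the pair $(m-1,0)$, by the up atom with output $\tau^{m-1}$. So $m/2$ atoms suffice.

**Completeness.** Take a run in a $\Sigma$-database, and let $b_\omega$ be the $m$-tuple it assigns at the node $\omega$. The tuples at the two ends of a bridge satisfy all up and down atoms for that pair of faces. By the keys, either tuple determines the other, in a way that depends only on the pair of faces.

This has two consequences. Going along a bridge and back restores the tuple. Also, if two walks have the same last face and the same tuple, then so do their extensions by a common suffix.

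Suppose that $\omega$ ends in $\tau$ and that $\tau\supsetneq\rho\supsetneq\sigma$. The leaf $\{\sigma^i,\rho^i,\tau^i\}$ at $\omega$ contains three down atoms. Their keys force its value of $\sigma^i$ to equal the $i$-th entry of both $b_{\omega\rho\sigma}$ and $b_{\omega\sigma}$. Hence these tuples coincide.

Both moves of (T1) therefore preserve the tuple, among walks of length at most $n$. In particular, $b_{\omega_\sigma\tau}=b_{\omega_\tau}$ for all distinct comparable $\sigma,\tau$.

Send $\sigma^i$ to the $i$-th entry of $b_{\omega_\sigma}$. This map satisfies the link atoms, by the nodes $\omega_\sigma$. It satisfies the up and down atoms, by the bridges leaving those nodes. By the keys of the down relations, it agrees with the run on the leaves added at each $\omega_\tau$, so it also satisfies the triangle atoms. The plan is thus complete, and Lemma 7.1 applies. ∎

### 8.4. Complexes that are not simply connected

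For a set $S$ of variables, we write $L_r(S)$ and $N(S)$ for the complexes defined by its faces. We first show that the closure of $S$ stays near $S$ unless all indices are present together.

**Lemma 8.3.** *Let $S\subseteq\mathrm{var}(q)$. Suppose that, for each component of $N(S)$, the variables of $S$ with faces in that component miss some index. Then the face of every variable in $\mathrm{cl}_q(S)$ belongs to $N(S)$.*

*Proof.* First suppose that all of $S$ misses an index $j$. Put
$$U=\{\sigma^i : i\equiv j-r \pmod m \text{ and } \sigma\in L_r(S)\text{ for some } 1\le r\le m-1\}.$$
This set contains $S$ and is closed under down steps.

An up step with output $\tau^i$ has an input of index $i$. It also has an input of index $i+1$ modulo $m$, whose face is contained in $\tau$. If both inputs lie in $U$, then $i\equiv j-r$ for some $2\le r\le m-1$, and the latter face lies in $L_{r-1}(S)$. Thus $\tau\in L_r(S)$ and $\tau^i\in U$. So $U$ is closed, which proves this case.

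In general, split $S$ according to the components of $N(S)$. By the first case, the closure of each part has its faces in the corresponding component. The inputs of a step have comparable faces, so they cannot lie in different components. The union of these closures is therefore closed. ∎

**Lemma 8.4.** *If $K$ is not simply connected, then $\mathsf{tw}_\Sigma(q)>m$. For even $m$ we also have $\mathsf{ghw}_\Sigma(q)>m/2$, and for $m=2$ we have $\mathsf{ghw}_{\Sigma^1}(q)>1$.*

*Proof.* Suppose that $q'\equiv_\Sigma q$ has a tree decomposition $(T,\beta)$ witnessing either $\mathsf{tw}(q')\le m$ or, for even $m$, $\mathsf{ghw}(q')\le m/2$. We may assume that adjacent bags are distinct.

Since $q$ is a $\Sigma$-database, there is a homomorphism $h$ from $q'$ to $q$. In particular, $q'$ has arity at most three, and every bag has at most $2m$ elements. We construct a structure that satisfies $\Sigma$ and $q'$, and show that it cannot satisfy $q$.

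For a node $t$, let $N_t=N(h(\beta_t))$. For an edge $e=st$, let
$$S_e=h(\beta_s\cap\beta_t),\qquad N_e=N(S_e),\qquad Z_e=\mathrm{cl}_q(S_e).$$
Then $N_e\subseteq N_s\cap N_t$. Call $e$ *rigid* if $N_e$ is nonempty and connected, and *loose* otherwise.

**Claim 1.** *If $e$ is loose, then all faces of variables in $Z_e$ lie in $N_e$.*

Suppose that one component $C$ of $N_e$ contains the faces of $m$ variables of $S_e$ with distinct indices. In the treewidth case $|S_e|\le m$, so these variables are all of $S_e$.

In the other case, $S_e$ is covered by at most $m/2$ atoms. By (Q1), each of these atoms must contain one of the $m$ variables. Again by (Q1), all faces of $S_e$ then lie in $C$.

In both cases $N_e=C$, so $e$ is rigid. For a loose edge no such component exists, and Lemma 8.3 proves the claim.

**The structure $B$.** As $K$ is fine, there is a section $\iota_t$ over each $N_t$. Working outwards from a root of $T$ and applying deck transformations, we arrange that $\iota_s$ and $\iota_t$ agree on $N_e$ for every rigid edge $e=st$.

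Apply the construction of Section 8.2 to $\tilde K$, giving each atom the relation symbol of its projection in $q$. Call the resulting, possibly infinite, structure $\tilde q$. By (T2), it satisfies $\Sigma^1$, and hence $\Sigma$. A section $\iota$ acts on variables by $\sigma^i\mapsto\iota(\sigma)^i$. It sends every atom of $q$ whose faces lie in its domain to an atom of $\tilde q$.

Call the components left after deleting the loose edges of $T$ *regions*. Take one copy of $\tilde q$ for each region. For each loose edge $e=st$ and each $z\in Z_e$, identify $\iota_s(z)$ in the copy for the region of $s$ with $\iota_t(z)$ in the copy for the region of $t$. These elements are defined by Claim 1. Let $B$ be the resulting structure, and let $\tilde Z_e$ be the common image of $Z_e$.

The regions form a tree, and each gluing is a partial bijection, so each copy embeds in $B$. A loose edge $e$ divides the copies into two groups. We call the element sets of these groups the *sides* of $e$; they intersect exactly in $\tilde Z_e$. The projections of the copies combine into a homomorphism $p$ from $B$ to $q$, with $p(\tilde Z_e)=Z_e$.

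**Claim 2.** *If the inputs of a step of $B$ lie in a copy, then the atom of the step belongs to that copy.*

Let the inputs lie in the copy $A$, and let the atom $\alpha$ belong to a copy $A'\ne A$. Let $e$ be the first loose edge on the way from $A'$ to $A$, and let it lead to $A''$. The inputs lie on both sides of $e$, so they lie in $\tilde Z_e$.

The atom $p(\alpha)$ is an up or down atom with inputs in the closed set $Z_e$. Hence all its variables lie in $Z_e$. Its lifts by the two sections at $e$ are atoms of $A'$ and $A''$, and they are identified in $B$.

The lift in $A'$ has the same relation symbol and inputs as $\alpha$. Since $A'$ satisfies $\Sigma$, this lift equals $\alpha$. So $\alpha$ belongs to $A''$, and induction on the distance to $A$ proves the claim.

By Claim 2, two atoms with the same symbol and key values belong to a common copy. Hence $B$ satisfies $\Sigma$.

Claim 2 also shows that each side of a loose edge $e$ is closed in $B$. Indeed, suppose that the inputs of a step lie on one side and its atom comes from the other. Then the inputs lie in $\tilde Z_e$, which is contained in a copy on the first side.

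**The contradiction.** Map $x\in\beta_t$ to $\iota_t(h(x))$ in the copy for the region of $t$. This is consistent along rigid edges by the choice of sections, and along loose edges by the gluing. It is therefore a homomorphism from $q'$ to $B$.

Its image is a finite $\Sigma$-database satisfying $q'$. Since $q'\equiv_\Sigma q$, there is a homomorphism $g$ from $q$ to $B$. As $q$ is self-join-free, $p\circ g$ is the identity.

Let $e$ be loose. There is a section over $N_e$ but none over $K$, so some face $\sigma$ lies outside $N_e$. By Claim 1, $g(\bar\sigma)$ avoids $\tilde Z_e$. It is connected by link atoms, so it lies on one side of $e$. The preimage of that side under $g$ is closed and contains $\bar\sigma$. By (Q2), that side contains the whole image of $g$. Orient $e$ towards it.

The finite tree of regions now has a region with no outgoing edge. Its copy $A$ contains the whole image of $g$: an element of the image that lies beyond an incident edge $e$ lies on both sides of $e$, and so belongs to $\tilde Z_e$, which is contained in $A$.

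By Claim 2, $g$ sends all down atoms to atoms of $A$. Assigning to each $\sigma$ the face of $g(\sigma^0)$ in $A$ is thus an inclusion-preserving choice of lifts over all of $K$. This contradicts (T3).

**Unary keys.** Finally, let $m=2$ and suppose that $q'\equiv_{\Sigma^1}q$ is acyclic. Since $q$ satisfies $\Sigma^1$, we obtain $h$ and construct $B$ as above. Each $S_e$ is covered by one atom, so by (Q1) an edge is loose only if $S_e=\emptyset$. Thus $B$ is a disjoint union of copies of $\tilde q$, and it satisfies $\Sigma^1$. We again obtain $g$, and the same contradiction follows. ∎

*Proof of Theorem 4.6.* Subdivide $K$ as in Lemma 8.1, and construct $q$, $\Sigma$ and $\Sigma^1$ as in Section 8.2. Lemmas 8.2 and 8.4 give the equivalences. For $\Sigma^1$, we also use that equivalence under $\Sigma$ implies equivalence under $\Sigma^1$. ∎

## 9. Conclusion

The chased core of a query does not have least width under functional dependencies, but it does have least gauge. This determines semantic generalized hypertree width up to one, and no algorithm can always determine it exactly. Since equivalence under $\Sigma$ is decidable, it also follows that no computable function of the input bounds the size of a smallest acyclic reformulation, when one exists.

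Two questions remain open. For treewidth, the best additive error that an algorithm can guarantee lies between $1$ and $\ell$ when $\ell\ge2$, and we do not know whether it must grow with $\ell$. Also, our reduction uses a new relation symbol for every atom. It would be interesting to know whether a single ternary relation with a single key already makes the problem undecidable.

## References

- [Adi57] S. I. Adian. Unsolvability of some algorithmic problems in the theory of groups. *Trudy Moskov. Mat. Obshch.* 6, 1957.
- [Adl08] I. Adler. Tree-width and functional dependencies in databases. *PODS*, 2008.
- [BFGP20] P. Barceló, D. Figueira, G. Gottlob, A. Pieris. Semantic optimization of conjunctive queries. *J. ACM* 67(6), 2020.
- [BGP16] P. Barceló, G. Gottlob, A. Pieris. Semantic acyclicity under constraints. *PODS*, 2016.
- [CD05] H. Chen, V. Dalmau. Beyond hypertree width: decomposition methods without decompositions. *CP*, 2005.
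- [CM77] A. K. Chandra, P. M. Merlin. Optimal implementation of conjunctive queries in relational data bases. *STOC*, 1977.
- [CM26] H. Chen, S. Mengel. Optimally rewriting formulas and database queries: a confluence of term rewriting, structural decomposition, and complexity. *Logical Methods in Computer Science* 22(2), 2026.
- [CMT26] H. Chen, F. Mogavero, S. M. Thompson. Tight width minimisation of self-join-free quantified conjunctive queries. arXiv:2611.20845, 2026.
- [DKV02] V. Dalmau, P. G. Kolaitis, M. Y. Vardi. Constraint satisfaction, bounded treewidth, and finite-variable logics. *CP*, 2002.
- [Fig16] D. Figueira. Semantically acyclic conjunctive queries under functional dependencies. *LICS*, 2016.
- [GLS02] G. Gottlob, N. Leone, F. Scarcello. Hypertree decompositions and tractable queries. *J. Comput. Syst. Sci.* 64(3), 2002.
- [KV00] P. G. Kolaitis, M. Y. Vardi. Conjunctive-query containment and constraint satisfaction. *J. Comput. Syst. Sci.* 61(2), 2000.
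- [MMS79] D. Maier, A. O. Mendelzon, Y. Sagiv. Testing implications of data dependencies. *ACM Trans. Database Syst.* 4(4), 1979.
- [Rab58] M. O. Rabin. Recursive unsolvability of group theoretic problems. *Ann. of Math.* 67, 1958.
- [Spa66] E. H. Spanier. *Algebraic Topology*. McGraw-Hill, 1966.
- [Sta83] J. R. Stallings. Topology of finite graphs. *Invent. Math.* 71, 1983.
- [Yan81] M. Yannakakis. Algorithms for acyclic database schemes. *VLDB*, 1981.
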